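\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\mc}{\mathcal}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PMCG}{PMCG}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Epimorphisms between mapping class groups of infinite-genus surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every surjective homomorphism between the pure mapping class groups of two infinite-genus surfaces is obtained by filling in an open set of planar ends and applying a homeomorphism. The same holds for full mapping class groups when the first surface is stable. No continuity is assumed: we prove that every homomorphism from a Polish group onto a big mapping class group is continuous. It follows that the pure mapping class group of an infinite-genus surface is Hopfian exactly when the surface has finitely many planar ends.
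\end{abstract}

\section{Introduction and Main Result}\label{intro}

A recurring theme in the study of mapping class groups is that homomorphisms between them come from maps between surfaces. A basic test of this principle is whether these groups are \emph{Hopfian}, meaning that every surjective endomorphism is injective. In finite type they are, being finitely generated and residually finite \cite{grossman}. In infinite genus they have neither of these two properties, and the question has to be approached by classifying epimorphisms.

For infinite-type surfaces, Bavard, Dowdall, and Rafi \cite{BDR} showed that every isomorphism of mapping class groups is induced by a homeomorphism. Aramayona, Leininger, and McLeay \cite{ALM} found injective endomorphisms that are not surjective. The strongest result we know about epimorphisms is due to Aramayona, De Pool, Skipper, Tao, Vlamis, and Wu \cite{six}. For infinite-genus surfaces \emph{without planar ends}, they show that \emph{continuous} epimorphisms between pure mapping class groups are induced by homeomorphisms. They prove the same for full mapping class groups when the surface has finitely many ends or is perfectly self-similar.

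Each of the two hypotheses excludes a real phenomenon. Pure mapping class groups have discontinuous homomorphisms to $\mathbb{Q}$ \cite{domat}, and filling in planar ends produces epimorphisms with large kernels. In this paper we remove both hypotheses.

All surfaces are connected, oriented and second countable, and only subsurfaces may have boundary. We write $\MCG(\Sigma)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $\Sigma$, and $\PMCG(\Sigma)$ for the subgroup fixing every end. The compactly supported classes form a countable normal subgroup $\MCG_c(\Sigma)$, generated by Dehn twists. When $\Sigma$ has infinite type, $\MCG(\Sigma)$ is a Polish group whose topology is generated by the stabilizers of curves. We call a subgroup \emph{admissible} if it is closed and contains $\MCG_c(\Sigma)$. The main examples are $\MCG(\Sigma)$, $\PMCG(\Sigma)$ and the closure of $\MCG_c(\Sigma)$.

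If $U$ is an open set of planar ends, possibly empty, then $\Sigma_U=\Sigma\cup U$ is again a surface. A mapping class $g$ preserving $U$ extends to a mapping class $\bar g$ of $\Sigma_U$. A homomorphism $\phi$ from $G\le\MCG(\Sigma)$ to $\MCG(\Sigma')$ is \emph{forgetful} if there are a $G$-invariant open set $U$ of planar ends and a homeomorphism $h\colon\Sigma_U\to\Sigma'$, of either orientation, such that $\phi(g)=h\bar gh^{-1}$ for all $g\in G$.

\begin{theorem}\label{main}
Let $\Sigma$ have infinite genus, let $\Sigma'$ have infinite type, and let $G\le\MCG(\Sigma)$ and $G'\le\MCG(\Sigma')$ be admissible. Every surjective homomorphism $\phi\colon G\to G'$ of abstract groups is either forgetful or trivial on $G\cap\PMCG(\Sigma)$. In particular, if $G\le\PMCG(\Sigma)$ then $\phi$ is forgetful.
\end{theorem}

The proof has four steps:
\begin{enumerate}
	\item Show that $\phi$ is continuous, and that it sends Dehn twists to classes of finite support.
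	\item Choose one exhaustion of $\Sigma$, with a tree-like system of curves on each piece, and use it to show that twists go to twists.
	\item Bound the genus of the subsurface filled by the image of each system. A finite-type theorem of Aramayona and Souto \cite{AS} then embeds each piece in $\Sigma'$.
	\item Read off $U$ from these embeddings, and check that they are compatible.
\end{enumerate}

The plan of the last three steps comes from Schaffer-Cohen's work on the loop graph \cite{SC}. His observation is that a map need only be tested on a single system of loops, which can be designed to fit an exhaustion; the subsurfaces filled by the images then serve as targets for the finite-type theory. We use that freedom twice. Our systems are trees, which prevents the image of a twist from having several components. Our pieces have at least as much genus as they have boundary components, which puts us in the range covered by \cite{AS}. The passage from twists to multitwists and back to twists follows the pattern of \cite{AS,six}, and relies on a theorem of De Pool \cite{depool}.

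The first step holds in much greater generality.

\begin{theorem}\label{continuity}
Let $H$ be a completely metrizable topological group and $\Sigma'$ an infinite-type surface. Every homomorphism $H\to\MCG(\Sigma')$ whose image contains all Dehn twists is continuous.
\end{theorem}

Applied to the identity map, this shows that an admissible group has a unique Polish group topology, as was recently proved by Ghaswala, Iyer, Lyman, and Vlamis \cite{GILV}. The proof uses Dudley's device of solving an infinite system of equations \cite{dudley}. Bogopolski and Corson \cite{BC} have used that device for acylindrically hyperbolic targets.

In Section \ref{full} we turn to the full group. A surface is \emph{stable} if each end $x$ has a clopen neighborhood $P$ in the end space that is homeomorphic to every clopen set $P'$ with $x\in P'\subseteq P$. Here and below, homeomorphisms between sets of ends must respect planarity. This is the standard condition of Mann and Rafi \cite{MR}; see also \cite{BeDR}.

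\begin{theorem}\label{main_full}
Let $\Sigma$ be a stable surface of infinite genus and let $\Sigma'$ have infinite type. Every homomorphism from $\MCG(\Sigma)$ onto an admissible subgroup of $\MCG(\Sigma')$ is forgetful.
\end{theorem}

\begin{cor}\label{hopf}
Let $\Sigma$ have infinite genus.
\begin{enumerate}
	\item $\PMCG(\Sigma)$ is Hopfian if and only if $\Sigma$ has finitely many planar ends.
	\item If $\Sigma$ is stable and $\MCG(\Sigma)$ has finitely many orbits of planar ends, then $\MCG(\Sigma)$ is Hopfian.
\end{enumerate}
\end{cor}

Two cases remain outside these results. We do not treat surfaces $\Sigma$ of finite genus. For the full group of an unstable surface, we do not rule out the second alternative of Theorem \ref{main}.

\section{Homomorphisms onto big mapping class groups}\label{general}

A \emph{curve} is an isotopy class of simple closed curves bounding neither a disk nor a once-punctured disk. Two curves \emph{cross} if their geometric intersection number $\iota$ is positive, and are \emph{disjoint} otherwise. We write $T_\gamma$ for the Dehn twist about $\gamma$. A \emph{multitwist} is a finite product of nonzero powers of twists about distinct disjoint curves, its \emph{components}. Finite-type facts about finitely many curves will be applied inside a large finite-type subsurface without further comment.

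\begin{fact}[Proposition 3.4 of \cite{FM} and Lemma 4.2 of \cite{ivanov}]\label{twist}
For all curves $\alpha,\beta,\gamma$ and all $m\ge1$,
\[
\bigl|\iota(T_\gamma^m\alpha,\beta)-m\,\iota(\gamma,\alpha)\,\iota(\gamma,\beta)\bigr|\le\iota(\alpha,\beta).
\]
If $\gamma$ and $\gamma'$ are distinct and disjoint, and $\beta$ crosses $\gamma$, then $T_{\gamma'}^3T_\gamma^{-3}\beta$ crosses $\beta$.
\end{fact}

Let $\phi\colon H\to\MCG(\Sigma')$ be as in Theorem \ref{continuity}. Given a curve $\gamma$, choose $t\in H$ with $\phi(t)=T_\gamma$ and put
\[
w_m(x)=xt^mx^{-1}t^{-m}.
\]
The map $w_m\colon H\to H$ is continuous and fixes $1$. It satisfies $\phi(w_m(x))=T_{\phi(x)\gamma}^mT_\gamma^{-m}$.

\begin{lemma}\label{nocross}
Each curve $\gamma$ admits a neighborhood $O_\gamma$ of $1$ in $H$ such that $\phi(x)\gamma$ is disjoint from $\gamma$ for all $x\in O_\gamma$.
\end{lemma}
\begin{proof}
Suppose not, and fix a complete metric on $H$. We choose elements $h_k\in H$ and integers $m_k$ for $k\ge0$, subject to
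\[
m_k>d_k:=\iota(\phi(h_k)\gamma,\gamma)>0.
\]
Put $u_k(x)=h_k\,w_{m_k}(w_{m_k}(x))$, and for $j\le k$ put $x_j^{(k)}=u_j\circ\dots\circ u_k(1)$. Note that $u_k(1)=h_k$, whatever $m_k$ is. So once $u_0,\dots,u_{k-1}$ are fixed, we can take $h_k$ so close to $1$ that $x_j^{(k)}$ is within $2^{-k}$ of $x_j^{(k-1)}$ for every $j<k$, and then choose $m_k$. The limits $x_j=\lim_k x_j^{(k)}$ exist, and by continuity $x_k=u_k(x_{k+1})$ for all $k$.

Let $y_k=\phi(x_k)\gamma$ and $s_k=\iota(y_k,\gamma)$. Fix $k$, and write
\[
m=m_k,\qquad d=d_k,\qquad \delta=\phi(h_k)^{-1}\gamma,\qquad z=T_{y_{k+1}}^m\gamma.
\]
Then $\iota(\gamma,\delta)=d$ and $y_k=\phi(h_k)T_z^m\gamma$, so $s_k=\iota(T_z^m\gamma,\delta)$.

For every curve $v$ we have $\iota(T_v^m\gamma,\delta)>0$. Indeed, this number equals $d$ if $v$ is disjoint from $\gamma$ or from $\delta$, and otherwise it is at least $m-d$ by Fact \ref{twist}. Taking $v=z$ shows that $s_k\ge1$, and this holds for every $k$. Taking $v=y_{k+1}$ shows that $\iota(z,\delta)\ge1$. Fact \ref{twist} also gives $\iota(z,\gamma)=ms_{k+1}^2$, and therefore
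\[
s_k\ge m\,\iota(z,\gamma)\,\iota(z,\delta)-d\ge m^2s_{k+1}^2-d>s_{k+1}.
\]
So $(s_k)$ is an infinite decreasing sequence of positive integers, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
Fix a curve $\gamma$ and a curve $\beta$ crossing it. The elements $x\in O_\gamma$ with $w_3(x)\in O_\beta$ form a neighborhood of $1$. For such an $x$, the curve $\gamma'=\phi(x)\gamma$ is disjoint from $\gamma$, and $T_{\gamma'}^3T_\gamma^{-3}\beta$ is disjoint from $\beta$. By Fact \ref{twist}, $\gamma'=\gamma$. Thus the preimage of each curve stabilizer is open.
\end{proof}

Call a mapping class \emph{finitely supported} if it has a representative that is the identity outside a finite-type subsurface. For such a class $g$, let $\sigma(g)$ be the set of $g$-periodic curves that cross no $g$-periodic curve. The theory of canonical reduction systems, applied to large finite-type subsurfaces containing the support, gives the following.

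\begin{fact}[\cite{BLM}]\label{reduction}
If $g\in\MCG(\Sigma')$ is finitely supported, then $\sigma(g)$ is a finite set of disjoint curves, and $g$ is isotopic to the identity on each infinite-type component of $\Sigma'\setminus\sigma(g)$. If $g$ is a multitwist, then $\sigma(g)$ is its set of components.
\end{fact}

In particular, $\sigma(g)$ is nonempty when $g\neq1$. Any class commuting with $g$ permutes $\sigma(g)$. Hence if $g$ and $g'$ are finitely supported and commute, no curve of $\sigma(g)$ crosses a curve of $\sigma(g')$.

\begin{lemma}\label{normal}
Let $G'\le\MCG(\Sigma')$ be admissible. Every countable normal subgroup of $G'$ consists of finitely supported classes, and every abelian normal subgroup of $G'$ is trivial.
\end{lemma}
\begin{proof}
The first statement is an observation from \cite{BDR}. An element $g$ with countably many conjugates has a closed centralizer of countable index, which is open by Baire's theorem. So there is a finite-type subsurface $Z$ such that $g$ commutes with the twist about every curve outside $Z$, including the curves of $\partial Z$. We may assume that every component of $\Sigma'\setminus Z$ has infinite type. Since $g$ fixes all of these curves, the Alexander method \cite{alexander} shows that it is supported on $Z$.

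Now suppose that an abelian normal subgroup $A$ contains some $g\neq1$, and let $y$ be a curve moved by $g$. Then $u=T_{gy}T_y^{-1}$ is a nontrivial finitely supported element of $A$. Choose $s\in\sigma(u)$ and a curve $v$ crossing $s$. The curve $T_vs$ lies in $\sigma(T_vuT_v^{-1})$ and crosses $s$. So two elements of $A$ fail to commute, a contradiction.
\end{proof}

\begin{cor}\label{trivial}
If the map $\phi$ of Theorem \ref{main} is trivial on $\MCG_c(\Sigma)$, then it is trivial on $G\cap\PMCG(\Sigma)$.
\end{cor}
\begin{proof}
By Theorem \ref{continuity}, $\phi$ is trivial on the closure of $\MCG_c(\Sigma)$. The quotient of $\PMCG(\Sigma)$ by this closure is abelian \cite{APV}. Hence $\phi(G\cap\PMCG(\Sigma))$ is an abelian normal subgroup of $G'$, and Lemma \ref{normal} applies.
\end{proof}

\section{Choosing an exhaustion and a curve system}\label{system}

Throughout Sections \ref{system} and \ref{recovering}, $\phi\colon G\to G'$ is as in Theorem \ref{main} and is nontrivial on $\MCG_c(\Sigma)$. By Corollary \ref{trivial}, it remains to show that such a map is forgetful. Mapping classes of a subsurface are required to fix its boundary pointwise.

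\begin{fact}[\cite{LP}; see also Chapters 4 and 5 of \cite{FM}]\label{generators}
Let $W$ be a compact surface of genus $g\ge3$ with $b\ge1$ boundary components. Then $\MCG(W)$ is perfect. It is generated by the twists about $2g+b$ nonseparating curves, any two of which meet at most once, and whose intersection graph is a tree.
\end{fact}

Choose an exhaustion of $\Sigma$ by compact connected subsurfaces $W_n$, each contained in the interior of the next, with the following properties:
\begin{itemize}
	\item every complementary component of $W_n$ is noncompact and has connected boundary;
	\item if $W_n$ has genus $g_n$ and $b_n$ boundary components, then $g_n\ge\max(6,b_n)$.
\end{itemize}
The first property is standard. To arrange the second, note that some complementary component has infinite genus. We can absorb as many of its handles as we like without changing $b_n$.

Let $\mc{C}_n$ be a system of curves on $W_n$ as in Fact \ref{generators}. We also regard $\mc{C}_n$ as a tree. Nonseparating twists generate $\MCG_c(\Sigma)$ and are conjugate in it, so $\phi$ kills none of them.

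\begin{lemma}\label{multitwist}
For every nonseparating curve $c$, the class $\phi(T_c)$ is a multitwist.
\end{lemma}
\begin{proof}
Let $N_c$ be the group generated by the twists about curves disjoint from $c$. It contains $T_c$ as a central element. It is the increasing union of the images of groups $\MCG(W)$, where $W\subseteq\Sigma\setminus c$ is compact and connected, of genus at least $3$.

We claim that $N_c$ has no nontrivial finite quotient. Take infinitely many disjoint one-holed tori in $\Sigma\setminus c$, with curves $\alpha_k,\beta_k$ meeting once in the $k$th torus. In a finite quotient, $T_{\alpha_k}$ and $T_{\alpha_l}$ agree for some $k\neq l$. The images of $T_{\alpha_k}$ and $T_{\beta_k}$ then commute, so by the braid relation they are equal. If $W$ contains the $k$th torus, then by change of coordinates the same is true for any two curves in $W$ that meet once. By Fact \ref{generators}, the image of $\MCG(W)$ is both cyclic and perfect. This proves the claim.

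Since $\phi$ is onto, $\phi(\MCG_c(\Sigma))$ is a countable normal subgroup of $G'$. So $g=\phi(T_c)$ is finitely supported by Lemma \ref{normal}. The group $\phi(N_c)$ centralizes $g$, and therefore permutes the finite set $\sigma(g)$. By the claim, it preserves each of these curves and each of their sides.

Thus $\phi(N_c)$ maps to the mapping class group of each finite-type component of $\Sigma'\setminus\sigma(g)$. These groups are residually finite \cite{grossman}, so the maps are trivial. As $g\in\phi(N_c)$, it follows that $g$ is trivial on the finite-type components. It is trivial on the others by Fact \ref{reduction}. Hence $g$ is a multitwist.
\end{proof}

Write $\Gamma(c)$ for the set of components of $\phi(T_c)$. For $g\in G$ we have $\Gamma(gc)=\phi(g)\Gamma(c)$. To show that $\Gamma(c)$ is a single curve, we compare it with the sets $\Gamma(x)$ for $x$ in the tree $\mc{C}_n$, using the following theorem.

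\begin{fact}[De Pool \cite{depool}]\label{braided}
If multitwists $A$ and $B$ satisfy $ABA=BAB$, then
\[
A=C\,T_{\alpha_1}^{e_1}\cdots T_{\alpha_k}^{e_k}\quad\text{and}\quad B=C\,T_{\beta_1}^{e_1}\cdots T_{\beta_k}^{e_k},
\]
where $C$ is a multitwist, $e_i=\pm1$, and $\iota(\alpha_i,\beta_i)=1$. All other pairs among the $\alpha_i$, the $\beta_i$ and the components of $C$ are disjoint.
\end{fact}

\begin{lemma}\label{single}
There are a sign $\epsilon$ and a surjection $f$, from the nonseparating curves of $\Sigma$ to those of $\Sigma'$, such that $\phi(T_c)=T_{f(c)}^{\epsilon}$. If $\iota(c,d)\le1$, then $\iota(f(c),f(d))=\iota(c,d)$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma(c)$ contains distinct curves $y_1$ and $y_2$. Choose a curve $v$ crossing both. By Fact \ref{twist}, $y_3=T_vy_1$ also crosses both. Since $T_v$ lies in the image of $\phi$, we have $y_3\in\Gamma(d)$ for some nonseparating curve $d$. Choose $n$ so that $W_n$ contains $c$ and $d$. After translating $\mc{C}_n$ by a mapping class of $W_n$, we may assume that $c\in\mc{C}_n$. Write $d=uc$ with $u\in\MCG(W_n)$, so that $y_3=\phi(u)y$ for some $y\in\Gamma(c)$.

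Form a graph $\mc{X}$ whose vertices are the pairs $(x,z)$ with $x\in\mc{C}_n$ and $z\in\Gamma(x)$. Join $(x,z)$ to $(x',z')$ when $z$ crosses $z'$. Commuting multitwists have disjoint components, so projection to the first coordinate takes edges of $\mc{X}$ to edges of $\mc{C}_n$. By Fact \ref{braided} this projection is locally injective. Since $\mc{C}_n$ is a tree, the projection is injective on each component of $\mc{X}$.

Let $\mc{Z}$ be the component containing $(c,y)$. Let $R\subseteq\Sigma'$ be a regular neighborhood of the union of the curves occurring in $\mc{Z}$, placed in minimal position. The curves occurring in other components can be isotoped off $R$. So each $\phi(T_x)$ with $x\in\mc{C}_n$ preserves $R$ up to isotopy, and hence so does $\phi(u)$. It follows that $y_3$ lies in $R$. Since $y_3$ crosses $y_1$ and $y_2$, both $(c,y_1)$ and $(c,y_2)$ belong to $\mc{Z}$. This contradicts the injectivity just proved.

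We conclude that $\phi(T_c)=T_{f(c)}^\epsilon$ for a curve $f(c)$ and an integer $\epsilon\neq0$. The exponent is independent of $c$ because these elements are conjugate. Disjoint curves have commuting twists, and so have disjoint images.

Suppose that $\iota(c,d)=1$. If $f(c)=f(d)$, then the same holds for all such pairs, and $\phi(\MCG_c(\Sigma))$ is trivial by Fact \ref{generators}. So $f(c)\neq f(d)$, and Fact \ref{braided} gives $\iota(f(c),f(d))=1$ and $\epsilon=\pm1$. In particular, $f(c)$ is nonseparating. Finally, the image of $f$ is invariant under $G'$, which acts transitively on nonseparating curves.
\end{proof}

Reversing the orientation of $\Sigma'$ if necessary, we assume from now on that $\epsilon=1$.

\section{Recovering a homeomorphism}\label{recovering}

We use two known rigidity theorems. The first provides a map on each piece of the exhaustion, and the second assembles these maps once they are known to be compatible.

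\begin{fact}[Theorem 1.1 of \cite{AS}]\label{AS}
Let $W$ be a compact surface of genus $g\ge6$. Let $Y$ be a finite-type surface of genus at most $2g-2$, possibly with boundary and punctures. Every nontrivial homomorphism $\MCG(W)\to\PMCG(Y)$ is induced by an embedding $W\to Y$.
\end{fact}

\begin{fact}[\cite{HMV,BDR}]\label{curvegraph}
Every isomorphism between the curve graphs of two infinite-type surfaces is induced by a homeomorphism.
\end{fact}

\begin{lemma}\label{partial}
For each $n$ there is an embedding $j_n\colon W_n\to\Sigma'$ such that $\phi(T_\gamma)=T_{j_n\gamma}$ for every simple closed curve $\gamma\subseteq W_n$. Here a twist about the boundary of a disk or a once-punctured disk is understood to be trivial.
\end{lemma}
\begin{proof}
Represent the curves of $f(\mc{C}_n)$ by geodesics for a hyperbolic metric; some of them may coincide. By Lemma \ref{single}, their union is connected and has at most $2g_n+b_n-1$ crossing points, all of them double points. So a regular neighborhood has Euler characteristic at least $1-2g_n-b_n$.

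Let $Y$ be this neighborhood together with those complementary components that are disks, once-punctured disks or annuli. Since $\Sigma'$ has infinite type, $Y$ has nonempty boundary. Computing the Euler characteristic with the punctures filled in, we find
\[
\operatorname{genus}(Y)\le g_n+b_n/2\le 2g_n-2.
\]
The group $\PMCG(Y)$ injects into $\MCG(\Sigma')$ by Theorem 3.18 of \cite{FM}, and it contains $\phi(T_x)$ for all $x\in\mc{C}_n$. So $\phi$ gives a nontrivial homomorphism $\MCG(W_n)\to\PMCG(Y)$, and Fact \ref{AS} provides $j_n$. It preserves orientation because $\epsilon=1$.
\end{proof}

In particular, $\Sigma'$ has infinite genus. The embeddings $j_n$ need not be $\pi_1$-injective, and their failure to be so will determine the set $U$.

Let $\delta$ be a boundary component of $W_n$, and let $C_\delta$ be the complementary component that it bounds. For $m\ge n$, call $\delta$ \emph{capped} if $j_m\delta$ bounds a disk, \emph{peripheral} if $j_m\delta$ bounds a once-punctured disk, and \emph{essential} otherwise.

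This classification does not depend on $m$. Indeed, $\delta$ is essential exactly when $\phi(T_\delta)\neq1$, and in that case $\phi(T_\delta)$ determines the curve $j_m\delta$. To recognize capped curves, choose nonseparating curves $a,a'\subseteq W_n$ that bound a pair of pants with $\delta$. The rest of $W_n$ has positive genus, so $j_ma$ and $j_ma'$ can bound an annulus only on the side of the pair of pants. Hence $\delta$ is capped exactly when $f(a)=f(a')$.

If $\delta$ is capped or peripheral, then $j_m(C_\delta\cap W_m)$ lies in the corresponding disk or punctured disk for every $m>n$. So $C_\delta$ is planar. If $\delta$ is capped, then so is every boundary component of $W_m$ inside $C_\delta$. We define $U$ to be the set of ends that lie in $C_\delta$ for some capped $\delta$. It is an open set of planar ends.

\begin{lemma}\label{types}
A boundary component $\delta$ of $W_n$ is capped if and only if it bounds a disk in $\Sigma_U$. It is peripheral if and only if it bounds a once-punctured disk in $\Sigma_U$.
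\end{lemma}
\begin{proof}
If $\delta$ is capped, then $C_\delta$ is planar and all of its ends lie in $U$, so $\delta$ bounds a disk in $\Sigma_U$. Conversely, suppose that $C_\delta$ is planar with all of its ends in $U$. By compactness, there is an $m>n$ for which every boundary component of $W_m$ inside $C_\delta$ is capped. Adding the resulting disks to $j_m(C_\delta\cap W_m)$ gives a disk bounded by $j_m\delta$.

If $\delta$ is peripheral, then for each $m>n$ exactly one boundary component of $W_m$ inside $C_\delta$ is peripheral, and the others are capped. So $C_\delta$ has exactly one end outside $U$, and $\delta$ bounds a once-punctured disk in $\Sigma_U$.

Finally, suppose that $\delta$ bounds a once-punctured disk in $\Sigma_U$. By the first paragraph, $\delta$ is not capped, but for each $m>n$ all but one of the boundary components of $W_m$ inside $C_\delta$ are capped. Hence $j_m\delta$ is isotopic to a boundary component of $j_m(W_m)$. If $\delta$ were essential, its image would be a curve disjoint from every $f(c)$. This is impossible, since $f$ is onto and every curve of $\Sigma'$ crosses a nonseparating curve. So $\delta$ is peripheral.
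\end{proof}

\begin{lemma}\label{homeo}
There is a homeomorphism $h\colon\Sigma_U\to\Sigma'$ with $h(c)=f(c)$ for every nonseparating curve $c$ of $\Sigma$.
\end{lemma}
\begin{proof}
Let $\widehat W_n\subseteq\Sigma_U$ and $\widehat W_n'\subseteq\Sigma'$ be obtained from $W_n$ and $j_n(W_n)$ by adding the complementary disks and once-punctured disks. By Lemma \ref{types}, $j_n$ extends to a homeomorphism $\hat\jmath_n\colon\widehat W_n\to\widehat W_n'$. Both subsurfaces have essential boundary, and the $\widehat W_n$ exhaust $\Sigma_U$.

Every curve of $\Sigma_U$ has a representative $\gamma$ in $\Sigma$. For all large $n$, this representative lies in $W_n$ and is essential and nonperipheral in $\widehat W_n$. Thus $\hat\jmath_n\gamma$ is a curve of $\Sigma'$. It does not depend on $n$, since its twist is $\phi(T_\gamma)$. It does not depend on the representative either, since an isotopy in $\Sigma_U$ takes place in some $\widehat W_n$. Call this curve $\psi(\gamma)$.

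Any two curves of $\Sigma_U$ are nonperipheral in a common $\widehat W_n$. Hence $\psi$ is injective and preserves intersection numbers. To see that it is onto, let $y$ be a curve of $\Sigma'$. By Fact \ref{generators} and the surjectivity of $f$, the twist $T_y$ is a product of finitely many twists $T_{f(c)}^{\pm1}$. So $T_y$ is supported in some $\widehat W_n'$. Then $y$ is isotopic into $\widehat W_n'$, and therefore lies in the image of $\psi$.

Thus $\psi$ is an isomorphism of curve graphs, and Fact \ref{curvegraph} provides $h$.
\end{proof}

The next statement completes the proof of Theorem \ref{main}.

\begin{cor}\label{forgetful}
The homomorphism $\phi$ is forgetful.
\end{cor}
\begin{proof}
We claim that an end $e$ lies in $U$ if and only if it is an end of a planar subsurface bounded by two nonseparating curves $a,a'$ with $f(a)=f(a')$. One direction follows from the description of capped curves given above. For the other, Lemma \ref{homeo} shows that $a$ and $a'$ bound an annulus in $\Sigma_U$. This annulus must be on the planar side, so all ends on that side lie in $U$.

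For $g\in G$ we have $f(gc)=\phi(g)f(c)$. By the claim, $g$ preserves $U$. By Lemma \ref{homeo}, the class $\phi(g)^{-1}h\bar gh^{-1}$ fixes every nonseparating curve of $\Sigma'$. It therefore commutes with $\MCG_c(\Sigma')$, and so fixes every curve. By the Alexander method \cite{alexander}, it is trivial.
\end{proof}

\section{The full mapping class group}\label{full}

Let $E$ be the end space of $\Sigma$, and let $\mc{H}$ be the group of homeomorphisms of $E$ that preserve the nonplanar ends. By the classification of surfaces \cite{richards}, $\MCG(\Sigma)/\PMCG(\Sigma)\cong\mc{H}$. The group $\mc{H}$ is Polish. A basis at the identity is given by the subgroups that preserve each part of a finite clopen partition of $E$.

In view of Theorem \ref{main}, the following lemma proves Theorem \ref{main_full}.

\begin{lemma}\label{ends}
If $\Sigma$ is stable, then $\mc{H}$ does not surject onto an admissible subgroup of $\MCG(\Sigma')$.
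\end{lemma}
\begin{proof}
Suppose that $\phi$ is such a surjection. It is continuous by Theorem \ref{continuity}. Choose crossing curves $a,b$ in $\Sigma'$, and choose $g,h\in\mc{H}$ whose images are powers of $T_a$ and $T_b$ that freely generate a group $F$. By continuity, there is a clopen partition $E=P_1\sqcup\dots\sqcup P_r$ such that the group $V$ preserving each $P_i$ has image fixing $a$ and $b$.

After refining the partition, we may assume that each $P_i$ is a neighborhood of a point $x_i$ as in the definition of stability. To see this, cover $E$ by finitely many such neighborhoods, each inside one part and with distinct centers. Assign to each center a small clopen neighborhood of it, and distribute the rest of $E$ among the members of the cover.

Let $L=\langle V,g,h\rangle$. Since $\phi(V)$ centralizes $F$ and $F$ has trivial center, $\phi(L)=F\times\phi(V)$. Projection to $F$ gives a homomorphism $\pi\colon L\to F$ whose kernel $K$ contains $V$. We will reach a contradiction by showing that nonzero powers of $\pi(g)$ and $\pi(h)$ commute.

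We first arrange that $g$ and $h$ fix every $x_i$. Write $x\sim y$ if $x=y$, or if $x$ and $y$ are exchanged by elements of $K$ supported in arbitrarily small neighborhoods of $\{x,y\}$. Conjugating one such exchange by another shows that $\sim$ is transitive. It is $L$-invariant because $K$ is normal in $L$.

Two points lying in the same part and in the same $\mc{H}$-orbit are equivalent, because small neighborhoods of them can be swapped by an element of $V$. So the orbits of the $x_i$ contain only finitely many equivalence classes. Replace $g$ and $h$ by nonzero powers that preserve each of these classes. Any permutation of a finite subset of $E$ that preserves the classes is a product of exchanges, and so is realized by an element of $K$. After multiplying $g$ and $h$ by such elements, we may assume that they fix every $x_i$.

Next we replace $g$ and $h$ by shifts, of the kind used in \cite{MR}. Let $A$ be a clopen subset of $P_i\setminus\{x_i\}$. Since $P_i\setminus A\cong P_i$, the set $P_i$ contains two disjoint clopen copies of $A$. By stability, so does every neighborhood of $x_i$, and at least one of the two copies misses $x_i$.

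For $i\neq j$, put $A_{ij}=P_i\cap g^{-1}P_j$. Then $A_{ij}\subseteq P_i\setminus\{x_i\}$ and $gA_{ij}\subseteq P_j\setminus\{x_j\}$. So we can choose clopen copies $A_{ij}^k$ of $A_{ij}$, for $k\in\mathbb{Z}$, as follows:
\begin{itemize}
	\item for $k\le0$ they lie in $P_i\setminus\{x_i\}$, and they converge to $x_i$ as $k\to-\infty$;
	\item for $k>0$ they lie in $P_j\setminus\{x_j\}$, and they converge to $x_j$ as $k\to\infty$.
\end{itemize}
Choose the corresponding sets for $h$ as well. By selecting the copies one at a time, each close enough to the relevant point, we can make all of them disjoint.

Let $g_*\in\mc{H}$ send each $A_{ij}^k$ to $A_{ij}^{k+1}$ and fix all other points. Define $h_*$ in the same way. Then $g_*$ and $h_*$ commute.

For all $i$ and $j$, the sets $P_i\cap g^{-1}P_j$ and $P_i\cap g_*^{-1}P_j$ are homeomorphic. For $i\neq j$ this holds by construction, and for $i=j$ both sets are clopen neighborhoods of $x_i$ in $P_i$. These homeomorphisms combine to give an element $v\in V$ with $g_*vg^{-1}\in V$. Hence $g_*\in L$ and $\pi(g_*)=\pi(g)$. Likewise $h_*\in L$ and $\pi(h_*)=\pi(h)$. So $\pi(g)$ and $\pi(h)$ commute, which is the desired contradiction.
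\end{proof}

\begin{proof}[Proof of Corollary \ref{hopf}]
By Theorems \ref{main} and \ref{main_full}, a surjective endomorphism of either group is forgetful, with $\Sigma_U\cong\Sigma$. It is an automorphism if $U$ is empty.

If $\Sigma$ has finitely many planar ends, then counting them shows that $U$ is empty. In the setting of (2), surjectivity implies that the $\MCG(\Sigma_U)$-orbits of planar ends of $\Sigma_U$ are exactly the $\MCG(\Sigma)$-orbits of planar ends outside $U$. Counting orbits again shows that $U$ is empty.

It remains to treat $\PMCG(\Sigma)$ when there are infinitely many planar ends. If infinitely many of them are isolated, choose a convergent sequence of distinct isolated planar ends, and let $U$ consist of its first term. Otherwise, $E$ contains a clopen Cantor set of planar ends. In that case, let $U$ be a nonempty proper clopen subset of this Cantor set.

In both cases $E\setminus U\cong E$, so $\Sigma_U\cong\Sigma$, and $U$ lies in a closed disk in $\Sigma_U$. Every mapping class of $\Sigma_U$ has a representative fixing this disk pointwise. Hence $\PMCG(\Sigma)\to\PMCG(\Sigma_U)$ is onto. Its kernel contains $T_aT_{a'}^{-1}$, where $a$ and $a'$ are nonseparating curves that bound a pair of pants with the boundary of the disk. This element is nontrivial, so $\PMCG(\Sigma)$ is not Hopfian.
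\end{proof}

\end{document}
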